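\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Atomic X-ray Absorption Fine Structure without Muffin Tins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atomic x-ray-absorption fine structure (AXAFS) is derived for a full, nonspherical potential, to all orders in the scattering. For overlapped atomic potentials, the oscillation at the muffin-tin radius is shown to cancel from the total K-edge absorption. An intrinsic AXAFS remains, because local exchange has branch points at the complex zeros of the electron density. For a zero $x_0+iy_0$ on a symmetric bond axis, its high-energy form is $k^{-10/3}e^{-2ky_0}\sin(2kx_0+\Phi)$. The radius, damping, amplitude and phase are all fixed by the density.
\end{abstract}

\maketitle

Above a deep core threshold, the x-ray absorption $\mu(E)$ is modulated by the part of the photoelectron wave that returns to the absorbing nucleus. Waves returning from neighboring atoms give the familiar x-ray-absorption fine structure (XAFS). Rehr, Booth, Bridges and Zabinsky~\cite{Rehr94}, building on Holland {\it et al.}~\cite{Holland}, argued that the edge of the absorbing atom also reflects, so that the atomic background has a fine structure of its own, the atomic XAFS or AXAFS. They worked to first order for a spherical muffin-tin atom, modeled its edge by a Fermi function of radius $R_{mt}$ and width $1/\zeta$, and obtained a signal proportional to $k^{-2}e^{-2\pi k/\zeta}\sin(2kR_{mt}+\Phi)$. However, $R_{mt}$ and $\zeta$ depend on how the potential is divided among atoms, and a measured spectrum does not. In this Letter we determine what is left of AXAFS at high energy when no division is made and all orders of scattering are kept.

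The reality of the effect has been disputed. Filipponi and Di Cicco~\cite{Comment} held that it was unproven, and the reply~\cite{Reply} reported that it persists when muffin-tin discontinuities are suppressed. AXAFS has since been interpreted as backscattering by interstitial charge and used as a probe of bonding~\cite{Wende,Ramaker,RMP}. On the other hand, jumps in model potentials are known to generate spurious oscillations~\cite{Amusia}. Full-potential codes~\cite{FP} remove the jumps numerically, but to our knowledge neither a formula for AXAFS nor a bound on it has been derived for a full potential. We obtain both. The bound, Eq.~(\ref{bound}), excludes any sharp reflection inside the first shell. The formula, Eq.~(\ref{axafs}), gives the weaker signal that survives, and traces it to the nonadditivity of exchange.

The mechanism is above-barrier reflection, which in one dimension is governed by complex turning points and singularities~\cite{PK}. Complex singularities also control the high-energy photoeffect in a central field~\cite{Drukarev}. We borrow the path-length representation of Balian and Bloch~\cite{BB}, the idea of complex dilation~\cite{AC}, and the Gaussian-window test for analyticity~\cite{FBI}. Related results are the locality of the path-length transform in one dimension~\cite{Simon} and the Borel summability of the heat kernel for a class of entire potentials~\cite{Harge}. What is added here is control of every order in three dimensions, with a Coulomb center and a dipole source, and the identification of the singularity with a zero of the density.

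We use Rydberg units, so that $H=-\nabla^2+v$ and $E=k^2$. The potential $v$ is real, local, and bounded apart from the Coulomb singularities of well-separated nuclei. The absorber is at the origin, where $v+2Z/r$ is bounded, and the nearest other nucleus is at distance $R_1$. As in Refs.~\cite{Rehr94,Holland}, the $1s$ orbital is treated as pointlike. Then $\mu$ is a smooth reduced matrix element times the normalized $p$-wave density of states $\nu(k)$, defined by
\begin{equation}
\sum_f|\ell(\psi_f)|^2\delta(E-E_f)=\frac{k^3\nu(k)}{12\pi^2},\qquad
\ell(\psi)=\lim_{r\to0}\frac{3}{4\pi r}\int d\Omega\,(\hat\epsilon\cdot\hat r)\,\psi(r\hat r).
\end{equation}
Here $\psi_f$ are the eigenstates of $H$ and $\hat\epsilon$ is the polarization. For a free electron $\nu=1$.

To avoid any convention about the background, we subtract none. We take the $k^3$-weighted Fourier transform of the whole spectrum, with a Gaussian window centered at $K$,
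\begin{equation}
\tilde\nu(R)=\int_0^\infty dk\,k^3\nu(k)\,e^{-Y(k-K)^2/K}\,e^{-2ikR},
\label{window}
\end{equation}
and call AXAFS whatever it shows at $0<R<R_1$. The length $Y$ is held fixed as $K\to\infty$. At threshold the window equals $e^{-KY}$, which sets the level of leakage from the edge. We write ${\cal L}$ for any quantity that is $O(K^ce^{-KY})$ for some $c$. Omitting the occupied states, for example, changes $\tilde\nu$ by ${\cal L}$. Constants $c$ and $C$ may change from line to line.

The unwindowed transform, as a function of the half path length $z$, is
\begin{equation}
F(z)=24\pi\sum_f|\ell(\psi_f)|^2\,\frac{\sin(2z\sqrt{E_f})}{\sqrt{E_f}} .
\end{equation}
It is a distribution of finite order that grows at most exponentially. A Gaussian integration gives
\begin{equation}
\tilde\nu(R)=\frac1{2i}\sqrt{\frac{\pi K}{Y}}\int_{-\infty}^{\infty}dz\,F(z)\,w(z)+{\cal L},\qquad
w(z)=e^{2iK(z-R)-K(z-R)^2/Y},
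\label{conv}
\end{equation}
where ${\cal L}$ collects the values of the window at negative and imaginary $k$. For complex $z=x+iy$,
\begin{equation}
|w(z)|=e^{-KY}\exp\{K[(Y-y)^2-(x-R)^2]/Y\}.
\label{modw}
\end{equation}

We now derive an exact expression for $F$. Define $u=rv$ and $p=(u+2Z)/r+Zu$, both bounded near the origin. For large real $\kappa$ let $G=(H+\kappa^2)^{-1}$, let $G_0$ be its free counterpart, and let $\phi=e^{-\kappa r}/4\pi r$. Direct differentiation shows that, for $r>0$,
\begin{equation}
h=(\hat\epsilon\cdot\hat r)\Big(\frac1r+Z+\kappa\Big)\phi
\quad\text{satisfies}\quad
J\equiv(H+\kappa^2)h=(\hat\epsilon\cdot\hat r)(p+\kappa u)\frac{\phi}{r}.
\end{equation}
The term $Z$ in $h$ is chosen to cancel the $r^{-3}$ singularity of $vh$. Thus $h$ and $J$ are both $O(r^{-2})$, and $\langle h,G_0h\rangle$ and $\langle J,G_0J\rangle$ are finite.

Let $f$ be square integrable and at most logarithmically singular at the origin. By the radial equation, the $p$-wave part of $\psi=Gf$ is $\ell(\psi)r+O(r^{3/2})$, with a derivative tending to $\ell(\psi)$. Green's theorem outside a shrinking sphere then gives $\ell(Gf)=\langle h-GJ,f\rangle$. Hence $h-GJ=\sum_f\psi_f\,\ell(\psi_f)^*/(E_f+\kappa^2)$. Applying $\ell$ to this function, and using the same identity for $\ell(GJ)$, we find
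\begin{equation}
\int_0^\infty dz\,F(z)e^{-2\kappa z}=12\pi\sum_f\frac{|\ell(\psi_f)|^2}{E_f+\kappa^2}
=12\pi\big[\langle J,GJ\rangle-\langle h,J\rangle\big].
\label{laplace}
\end{equation}
In this last step all terms are understood to be differentiated six times in $\kappa$, under the sums and integrals. That makes each of them convergent and removes $\ell(h)$, since $\partial_\kappa^6h=O(r^4)$. It amounts to multiplying $F$ by $(2z)^6$, so nothing is lost for $z>0$.

For large $\kappa$ the Born series $\langle J,GJ\rangle=\sum_{n\ge2}(-1)^n\langle J,G_0(vG_0)^{n-2}J\rangle$ converges absolutely. Its $n$th term is an integral over closed paths with vertices $\vec r_1,\dots,\vec r_n$ and ends $\vec r_0=\vec r_{n+1}=0$. A path of length $2z$ carries the factor $e^{-2\kappa z}$ and stays within $r\le z$. We therefore put $\vec r_i=zs_i\hat r_i$, with $0\le s_i\le1$, and separate size from shape:
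\begin{equation}
\prod_{i=1}^n\frac{d^3r_i}{r_i}\prod_{i=0}^n\frac1{4\pi|\vec r_{i+1}-\vec r_i|}=z^{n-2}\,dz\,d\lambda_n .
\end{equation}
The measure $\lambda_n$ on paths of length 2 is positive and rotation invariant, and does not depend on the potential. In a Laplace transform a factor $\kappa$ acts as $\frac12d/dz$. Inverting Eq.~(\ref{laplace}) thus gives, for $z>0$,
\begin{equation}
F=B_0+\tfrac12B_1'+\tfrac14B_2'',
\label{FB}
\end{equation}
where the $B_m(z)$ are the coefficients in
\begin{align}
B_0+\kappa B_1+\kappa^2B_2={}&-\frac{1+(Z+\kappa)z}{z^2}\,(\bar p+\kappa\bar u)\nonumber\\
&+12\pi\sum_{n\ge2}(-z)^{n-2}\int d\lambda_n\,(\hat\epsilon\cdot\hat r_1)(\hat\epsilon\cdot\hat r_n)\,
(p_1+\kappa u_1)\,u_2\cdots u_{n-1}\,(p_n+\kappa u_n).
\label{series}
\end{align}
Here $u_i=u(zs_i,\hat r_i)$, and likewise for $p_i$. A bar denotes the polarization-weighted mean, $\bar u(z)=(3/4\pi)\int d\Omega\,(\hat\epsilon\cdot\hat r)^2u(z,\hat r)$.

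The pure Coulomb field, $u=-2Z$ and $p=-2Z^2$, provides a test. The terms $n\ge2$ are then regular at $z=0$, and the first line gives the poles $-Z/z^3+2Z^3/z$ in $F$. Their sine transform is $\pi Z(k^2+Z^2)$. This is precisely the part even in $k$ of the known Coulomb result, $k^3\nu=\pi Z(k^2+Z^2)[1+\coth(\pi Z/k)]$.

The series is controlled by two estimates, valid for all $n\ge2$ and $1\le i\le n$:
\begin{equation}
\int d\lambda_n\le\frac{C}{(n-2)!},\qquad
\int\frac{d\lambda_n}{(1-s_i)^{2/3}}\le\frac{C}{\Gamma(n-5/3)} .
\label{est}
\end{equation}
To prove them, set $\kappa=1/2$. The hydrogen ground-state bound $-\nabla^2-1/r\ge-1/4$ says that $G_0^{1/2}r^{-1}G_0^{1/2}$ has norm one. Hence $\langle\phi/r,G_0(r^{-1}G_0)^{n-2}\phi/r\rangle$ is bounded uniformly in $n$. This quantity equals $\int_0^\infty z^{n-2}e^{-z}dz\int d\lambda_n$, which gives the first estimate.

For the second, let $\xi=r_1+|\vec r_2-\vec r_1|-r_2$ be the detour made at the first vertex. The triangle inequality gives $\xi\le2z(1-s_i)$ for $i\ge2$. Insert $\xi^{-2/3}$ in the same path integral. With $r_1$ and $\xi$ as coordinates, the integral over $\vec r_1$ is
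\begin{equation}
\tfrac12\phi(r_2)\int_0^\infty d\xi\,\xi^{-2/3}e^{-\xi/2}\ln(1+2r_2/\xi)\le C\,r_2^{1/6}\phi(r_2),
\end{equation}
since $\ln(1+x)\le6x^{1/6}$. What remains is at most $C\langle r^{-5/6}\phi,(G_0r^{-1})^{n-2}\phi\rangle$. This is finite for $n=2$, and uniformly bounded for $n\ge3$ by the same operator norm. The $z$ integral now supplies $\Gamma(n-5/3)$. The case $i=1$ follows by reversing the path.

The bound on AXAFS follows at once. Suppose that, in every direction, $u(z,\hat r)$ continues analytically in $z$ to a domain $D$ that is star-shaped about $z=0$. Suppose also that it is bounded on compact subsets of $D$, uniformly in $\hat r$. The same then holds for $p$. Every argument $zs_i$ in Eq.~(\ref{series}) lies in $D$ when $z$ does, so by Eq.~(\ref{est}) the series converges locally uniformly, however strong the potential. Thus {\it $F$ is analytic in $D$, except at $z=0$}.

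If $Y<R$ and the triangle with vertices $R\pm Y$ and $R+iY$ lies in $D$, we may move the contour in Eq.~(\ref{conv}) from its base to its two upper sides. There, and on the rest of the real axis, Eq.~(\ref{modw}) gives $|w|\le e^{-KY}$. Therefore
\begin{equation}
\tilde\nu(R)=O(K^ce^{-KY}),
\label{bound}
\end{equation}
so the transform at $R$ is no larger than the leakage from the edge.

Consider the usual overlapped-atom potential~\cite{Mattheiss} of a finite cluster, before any muffin-tin averaging,
\begin{equation}
v=v_C-\beta\rho^{1/3},\qquad \beta=2(3/\pi)^{1/3}.
\label{pot}
\end{equation}
Let the positive density $\rho$ be built from spherical Slater-type atoms. Then $\rho$ is a sum of entire functions of the distances $d$ to the nuclei, and the Coulomb potential $v_C$ is a sum of entire functions divided by $d$. For the absorber $d=z$. For a nucleus at distance $R_j$ and angle $\theta$ from the ray, $d^2=(z-R_je^{i\theta})(z-R_je^{-i\theta})$. Hence $zv_C$ and $\rho$ are analytic in the whole disk $|z|<R_1$.

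For the Coulomb potential alone, Eq.~(\ref{bound}) thus holds for all $Y<\min(R,R_1-R)$. With exchange it still holds at each $R<R_1$ for small enough $Y$, because $\rho$ has no real zeros. By contrast, a muffin-tin step $\Delta v$ gives, to first order, the slowly decaying signal $\Delta v\cos(2kR_{mt})/2k^2$. Any part of an embedded-atom background that exceeds Eq.~(\ref{bound}) must therefore cancel against scattering from the rest of the potential. This is so whether the edge of the atom is sharp or smoothed.

Inside the disk, the only obstacles to the continuation are the complex zeros of $\rho$. We next find the signal that such a zero produces. Take $v$ of the form (\ref{pot}), with any $v_C$ and $\rho$ that meet the following conditions. Here $z_0=x_0+iy_0$ with $0<y_0<x_0$, and $T$ is the closed triangle with vertices $0$, $z_0$ and $x_0+y_0$.

(i) The functions $zv_C(z\hat r)$ and $\rho(z\hat r)$ are analytic in $z$ in a neighborhood of $T$, and jointly smooth in $z$ and $\hat r$.

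(ii) For $z$ in $T$, the density vanishes only at $z_0$, and there only in $N$ symmetry-equivalent directions $\hat e_j$.

(iii) Let $t=i(z-z_0)$, and let $\vec\theta$ be the component of $\hat r$ transverse to $\hat e_j$. Near each zero,
\begin{equation}
\rho=b^3\,(t+\vec\theta\cdot A\vec\theta)+O\big((|t|+\theta^2)^{3/2}\big),
\label{local}
\end{equation}
where $b\ne0$ and $A$ is a complex symmetric $2\times2$ matrix with positive-definite real part.

A term linear in $\vec\theta$ is absent automatically when the bond is a rotation axis. The phase of $b$ is fixed by continuing the positive root $\rho^{1/3}$ from the real axis, so that $\rho^{1/3}\simeq b\,t^{1/3}$ on the bond. We write $a=\sqrt{\det A}$, on the branch that is positive for real $A$. The effective coordination number is $N^*=3\sum_j(\hat\epsilon\cdot\hat e_j)^2$, assumed nonzero. All other powers are principal values.

Choose $\alpha>0$ so small that $-iz_0$ and all values of $\vec\theta\cdot A\vec\theta$ have arguments within $\pm(\pi/2-2\alpha)$. Let $D$ consist of the points within a small distance $\eta<x_0-y_0$ of $T$ that satisfy $|\arg t|<\pi/2+\alpha$. Replacing $z$ by $sz$ changes $t$ to $st+(1-s)(-iz_0)$, so $D$ is star-shaped. Moreover $st$, $(1-s)(-iz_0)$ and $\vec\theta\cdot A\vec\theta$ always lie in a common sector of opening $\pi-\alpha$, and cannot cancel. Using Eq.~(\ref{local}) near the zeros and condition (ii) elsewhere, we get, for small enough $\eta$,
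\begin{equation}
|\rho(sz\hat r)|\ge c\,(|t|+1-s+\theta^2)\qquad(z\in D,\ 0\le s\le1),
\label{lower}
\end{equation}
where $c>0$ and $\theta$ now denotes the angle to the nearest $\hat e_j$. Thus $F$ is analytic in $D$, except at the origin.

Multiple scattering leaves $F$ bounded near $z_0$. Indeed, each factor $f_i=u_i$ or $p_i$ in Eq.~(\ref{series}) is bounded, and Eq.~(\ref{lower}) gives
\begin{equation}
|\partial_zf_i|^2+|\partial_z^2f_i|\le C\,(1-s_i+\theta_i^2)^{-5/3}.
\label{deriv}
\end{equation}
Apply the product rule, with $2|\partial_zf_i\,\partial_zf_m|\le|\partial_zf_i|^2+|\partial_zf_m|^2$. The $n$th term of the integrand and its first two $z$ derivatives are then at most $C^n\sum_i(1-s_i+\theta_i^2)^{-5/3}$. Since $\lambda_n$ is rotation invariant, each summand may be replaced by its angular average, which is at most $C(1-s_i)^{-2/3}$. By Eq.~(\ref{est}), all orders $n\ge2$ together contribute to $F$ at most $\sum_nC^n/\Gamma(n-5/3)<\infty$.

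In the first line of Eq.~(\ref{series}), $B_0$ and $B_1'$ contain at most one derivative of $\rho^{1/3}$. That derivative is $O(\theta^{-4/3})$, which is integrable over directions. The remaining term is $B_2=-\bar v$, so near $z_0$ we have $F=\frac14\partial_t^2\bar v+O(1)$. From Eqs.~(\ref{local}) and (\ref{lower}),
\begin{equation}
\partial_t^2\rho^{1/3}=-\tfrac29\,b\,(t+\vec\theta\cdot A\vec\theta)^{-5/3}+O\big((|t|+\theta^2)^{-7/6}\big).
\end{equation}
The variation of the polarization weight and of the Jacobian with $\vec\theta$ falls within the same error. We also need $\int d^2\theta\,(t+\vec\theta\cdot A\vec\theta)^{-5/3}=(3\pi/2a)\,t^{-2/3}$, which is elementary for positive $t$ and $A$ and extends by analytic continuation. Extending the angular integral to the whole plane costs only $O(1)$. Summing over bonds, we obtain
\begin{equation}
F(z)=\frac{\beta N^*b}{48\,a}\,t^{-2/3}+O(|t|^{-1/6}).
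\label{sing}
\end{equation}

It remains to insert this in Eq.~(\ref{conv}). Fix $Y$ with $y_0<Y<y_0+\eta$. Deform the contour so that it climbs the left side of the triangle with vertices $x_0\pm Y$ and $x_0+iY$, and enters $z_0$ along the ray $\arg t=-(\pi+\alpha)/2$. It leaves along the ray $\arg t=(\pi+\alpha)/2$ and descends the right side. The region swept out lies in $D$, and the singularity (\ref{sing}) is integrable.

For $R=x_0$, Eq.~(\ref{modw}) shows that everything except the two rays is smaller than $|w(z_0)|$ by the factor $e^{-K(Y-y_0)^2/Y}$, up to powers of $K$. By continuity these parts stay exponentially smaller for $R$ near $x_0$. On the rays,
\begin{equation}
w(z)=w(z_0)\,e^{2k_*t+Kt^2/Y},\qquad k_*=K\,[1+i(z_0-R)/Y],
\end{equation}
and both terms in the exponent have negative real part, so only $|t|\lesssim1/K$ contributes. Dropping $Kt^2/Y$ costs a relative error $O(1/K)$, and the remainder in Eq.~(\ref{sing}) costs $O(K^{-1/2})$. With $dz=-i\,dt$, Hankel's integral gives $\int dz\,t^{-2/3}e^{2k_*t}=2\pi(2k_*)^{-1/3}/\Gamma(2/3)$. Hence, uniformly for $R$ near $x_0$,
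\begin{equation}
\tilde\nu(R)=\frac{{\cal A}}{2i}\sqrt{\frac{\pi K}{Y}}\;k_*^{-1/3}\,w(z_0)\,\big[1+O(K^{-1/2})\big],\qquad
{\cal A}=\frac{\pi\beta N^*}{24\cdot2^{1/3}\,\Gamma(2/3)}\,\frac ba .
\label{peak}
\end{equation}
This is a Gaussian peak centered at $R=x_0$, exponentially above the leakage level. It is also what Eq.~(\ref{window}) gives, through its saddle point at $k=k_*$, when $\nu$ is replaced by
\begin{equation}
\chi_e(k)=|{\cal A}|\,k^{-10/3}\,e^{-2ky_0}\,\sin(2kx_0+\arg{\cal A}).
\label{axafs}
\end{equation}
In the precise sense of Eq.~(\ref{peak}), this is the AXAFS of the full potential. It contains no adjustable radius or width.

Conditions (i)--(iii) can be verified in closed form for two atoms with exponential densities,
\begin{equation}
\rho=\rho_0\big[e^{-\gamma_a(r-x_0)}+e^{-\gamma_b(d-R_1+x_0)}\big].
\end{equation}
The two densities are equal to $\rho_0$ at the point $x_0$ on the bond. Put $y_0=\pi/(\gamma_a+\gamma_b)$ and assume $y_0<x_0<R_1-y_0$. Then $T$ lies in the disk $|z|<R_1$, and (i) holds.

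For (ii), write $d^2=(\vec P+i\vec Q)^2$, with $\vec P=x\hat r-\vec R_1$ and $\vec Q=y\hat r$. Then $({\rm Re}\,d)^2-({\rm Im}\,d)^2=P^2-Q^2$ and ${\rm Re}\,d\;{\rm Im}\,d=\vec P\cdot\vec Q$. If $|{\rm Im}\,d|$ exceeded $Q$, then $|{\rm Re}\,d|$ would exceed $P$, violating the Schwarz inequality. So $|{\rm Im}\,d|\le|y|$, and for $y\neq0$ equality holds only on the bond axis. The phases of the two terms in $\rho$ therefore differ by at most $(\gamma_a+\gamma_b)y$. In $T$ they differ by $\pi$ only at $z_0$, in the direction of the neighbor, and there the terms cancel.

Expanding with $d\simeq R_1-z+zR_1\theta^2/[2(R_1-z)]$ gives Eq.~(\ref{local}), with $A$ equal to $a$ times the unit matrix and
\begin{equation}
b=[(\gamma_a+\gamma_b)\rho_0]^{1/3}\,e^{i(\gamma_b-\gamma_a)y_0/6},\qquad
a=\frac{-i\gamma_b}{\gamma_a+\gamma_b}\,\frac{R_1z_0}{2(R_1-z_0)} .
\end{equation}
Since ${\rm Re}\,a>0$, (iii) holds as well. The bound on ${\rm Im}\,d$ is also useful for clusters of arbitrary geometry. A sum of positive exponentials with decay constants at most $\gamma$ has positive real part for $|y|<\pi/2\gamma$, so Eq.~(\ref{bound}) holds with exchange for all $Y<\min(R,R_1-R,\pi/2\gamma)$.

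The two free parameters of Ref.~\cite{Rehr94} are now determined. The radius $R_{mt}$ is replaced by the point where the atomic densities cross, and $\zeta$ by $\gamma_a+\gamma_b$. The prefactor falls as $k^{-10/3}$ rather than $k^{-2}$, and the signal depends on polarization through $N^*$. For like atoms with $\gamma R_1>\pi$, Eq.~(\ref{axafs}) becomes
\begin{equation}
\chi_e\simeq0.60\,N^*\,\frac{(2\gamma\rho_0)^{1/3}}{R_1\,k^{10/3}}\;e^{-\pi k/\gamma}\cos\Big(kR_1-2\arctan\frac{\pi}{\gamma R_1}\Big).
\end{equation}
The peak then lies at exactly half the bond length, where Ref.~\cite{Rehr94} suggested it should be sought.

To indicate the scale, take $R_1=4.4$, $\gamma=2$ and $\rho_0=0.03$ in atomic units, and add eight such bonds with $N^*=8$. The amplitude is about $1.4\times10^{-2}$ at 30~eV and $3\times10^{-4}$ at 100~eV. A muffin-tin step of only 0.1~Ry gives $7\times10^{-3}$ at 100~eV. These figures evaluate the leading term at energies where its error is not known to be small, so they are not bounds.

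The results have definite limits. They concern a nonrelativistic one-electron model with fixed nuclei and energy-independent exchange. They are asymptotic at fixed potential, and we have not evaluated the constants in the error terms. In particular, the central-atom phase shift tends to zero as $k\to\infty$ and is contained in the error of Eq.~(\ref{peak}), although for heavy atoms it is large at ordinary XAFS energies. Conditions (i)--(iii) have been verified here only for the two-atom density, and must be checked for a crystal or a self-consistent density. Where they fail, as may happen for a bond with no symmetry, only Eq.~(\ref{bound}) is established. The theory therefore does not by itself assign the features measured near the Ba, Ce and Pr edges in Ref.~\cite{Rehr94}.

In summary, the oscillation at the muffin-tin radius cancels, to all orders, from the absorption of an overlapped-atom potential. Within this model AXAFS nevertheless exists. At high energy it comes from local exchange at the complex point where the densities of bonded atoms cancel, and multiple scattering does not alter its leading term. Its frequency, damping and amplitude reflect the position of the bond region, the decay of the atomic tails, and the density between the atoms.

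\end{document}
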